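\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dis}{\mathrm{dis}}
\let\rho\varrho
\let\epsilon\varepsilon

\begin{document}
\title{Jump inequalities without interpolation}
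\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirek, Stein, and Zorin-Kranich used real interpolation to prove endpoint jump
inequalities for vector-valued martingales and doubly stochastic operators, and a
sampling principle for Fourier multipliers. We give elementary proofs of all three
theorems. The interpolation theory is replaced by one estimate for a sum of
increments. The martingale inequality is derived from the definition of cotype by a
change of measure, with no maximal inequality and no $L^p$ square function inequality.
\end{abstract}

\maketitle

\section{Introduction}

The $r$-variation of a scalar martingale is bounded in $L^p$ for $r>2$, by a theorem
of L\'epingle \cite{Lep}. At $r=2$ this fails, but Pisier and Xu \cite{PX} and
Bourgain \cite{Bou} found a substitute in which one counts jumps of a fixed size.
This note concerns the extensions of their estimate obtained by Mirek, Stein, and
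Zorin-Kranich \cite{MSZ}.

Let $(B,|\cdot|)$ be a nonzero Banach space and $\bbI$ a finite totally ordered set.
For $f:\bbI\to B$ and $\lambda>0$ put
\begin{equation}\label{eq:N}
N_\lambda(f):=\max\{n\ge0:\ \exists\, t_0<\dots<t_n \text{ with }
|f(t_j)-f(t_{j-1})|\ge\lambda \text{ for } 1\le j\le n\}.
\end{equation}
If $(X,\frakm)$ is a measure space and $F:X\times\bbI\to B$ is measurable, we write
$F_t=F(\cdot,t)$, regard $N_\lambda(F)$ as a function on $X$, and set
\begin{equation}\label{eq:J}
J^{p,q}_\rho(F):=\sup_{\lambda>0}\big\|\lambda N_\lambda(F)^{1/\rho}\big\|_{L^{p,q}(X)},
\qquad J^p_\rho:=J^{p,p}_\rho.
\end{equation}
The same definitions apply to countable $\bbI$. That case reduces to finite subsets
by monotone convergence, so $\bbI$ is finite in all proofs.

The central step in \cite{MSZ} identifies $J^{p,q}_\rho$ with the quasi-norm of a
real interpolation space between two spaces of variation type. We neither use nor
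reprove this identification. The three theorems deduced from it will instead follow
from two observations.
\begin{enumerate}
\item A sum of increments is controlled by an integral of jump counts
(Lemma~\ref{lem:layer}). Since averaging can only decrease such sums, it is bounded
with respect to $J^p_\rho$ (Proposition~\ref{prop:average}). The normability of
$J^{p,q}_\rho$ also follows (Corollary~\ref{cor:norm}).
\item After a change of measure, the cotype inequality for \emph{bounded}
martingales shows that $2n$ jumps are much rarer than $n$ jumps, up to a tail of the
terminal value (Lemma~\ref{lem:doubling}). This handles every exponent $p$ at once.
\end{enumerate}

The first theorem is \cite[Theorem 1.3]{MSZ}, together with its weak type endpoint.
(We use the numbering of the arXiv version.)

\begin{theorem}\label{thm:martingale}
Suppose that $B$ has martingale cotype $\rho\in[2,\infty)$, and let
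$\frakf=(\frakf_t)_{t\in\bbI}$ be a $B$-valued martingale on a $\sigma$-finite
measure space $X$. Then
\[
J^p_\rho(\frakf)\lesssim_{p,\rho,B}\sup_{t\in\bbI}\|\frakf_t\|_{L^p(X;B)}
\quad(1<p<\infty),
\qquad
J^{1,\infty}_\rho(\frakf)\lesssim_{\rho,B}\sup_{t\in\bbI}\|\frakf_t\|_{L^1(X;B)}.
\]
\end{theorem}

The standard approach \cite{PX,Bou,MSZ} samples the martingale at greedy stopping
times and applies the $L^p$ inequality for the $\rho$-square function. The argument
is short once that inequality is granted, and we record it in
Remark~\ref{rem:classical}. For $p\ne\rho$, however, the square function inequality
is itself a theorem \cite[Theorem 10.59]{Pis}, resting on Burkholder--Gundy
extrapolation and Doob's inequality. We keep the stopping times and dispense with
that theorem. Besides the definition of cotype, our proof needs only optional
sampling and Chebyshev's inequality.

The second theorem is \cite[Theorem 1.5]{MSZ}. We call $Q$ \emph{doubly stochastic}
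if it is a positive contraction on $L^1(X)$ and $L^\infty(X)$ with
$Q\one=Q^*\one=\one$. Positive operators act on $L^p(X;B)$ through their tensor
extensions.

\begin{theorem}\label{thm:markov}
Suppose that $B$ has martingale cotype $\rho\in[2,\infty)$ and that $Q$ is doubly
stochastic on a $\sigma$-finite measure space $X$. For $1<p<\infty$ and
$f\in L^p(X;B)$,
\[
J^p_\rho\big(((Q^*)^nQ^nf)_{n\in\N}\big)\lesssim_{p,\rho,B}\|f\|_{L^p(X;B)}.
\]
\end{theorem}

As in \cite{MSZ}, Rota's dilation theorem writes this sequence as a conditional
expectation of a martingale. The difficulty is to bound conditional expectation with
respect to $J^p_\rho$, and Proposition~\ref{prop:average} does so directly.

Two other works avoid interpolation in related settings. Zorin-Kranich \cite{ZK} does
so for weighted $r$-variation estimates for martingales. Langowski, Mirek, Wright,
and Wr\'obel \cite{LMWW} use duality to prove jump inequalities on $L^2$ for monotone
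sequences of positivity preserving operators, without martingales.

The third theorem is \cite[Theorem 1.7]{MSZ}, the jump version of the sampling
principle of Magyar, Stein, and Wainger \cite{MSW}. Here it comes with an explicit
constant.

\begin{theorem}\label{thm:sampling}
Let $p,\rho\in(1,\infty)$, let $q\ge1$ be an integer, and let $\bbI$ be countable.
Let $m=(m_t)_{t\in\bbI}$ be a family of bounded measurable functions supported in
$q^{-1}[-1/2,1/2]^d$. Denote by $T$ the $\Cx^{\bbI}$-valued operator on $\R^d$ with
multiplier $m$, and by $T^q_{\dis}$ the operator on $\Z^d$ with multiplier
$\sum_{l\in\Z^d}m(\xi-l/q)$. Then, with an absolute constant $C$,
\[
\|T^q_{\dis}\|_{\ell^p(\Z^d)\to J^p_\rho}
\le C^d\max(p',\rho')\,\|T\|_{L^p(\R^d)\to J^p_\rho}.
\]
\end{theorem}

The proof in \cite{MSZ} uses a formula for the $K$-functional between Bochner spaces
to reassemble the residue classes modulo $q$. If one works with \eqref{eq:J} itself,
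that step is just additivity of the integral.

We write $x\lesssim y$ for $x\le Cy$, with subscripts showing what $C$ may depend on;
it never depends on $\bbI$. Also, $p'=p/(p-1)$, $x_+=\max(x,0)$, and
$\N=\{0,1,2,\dots\}$.

\section{Jump inequalities: elementary theory}

\subsection{Greedy times}
Given $f:\bbI\to B$ and $\lambda>0$, define
\begin{equation}\label{eq:greedy}
\tau_0:=\min\bbI,\qquad
\tau_{k+1}:=\min\{t\in\bbI:\ t>\tau_k,\ |f(t)-f(\tau_k)|\ge\lambda\},
\end{equation}
where $\min\emptyset=+\infty$. Let $M_\lambda(f)$ be the number of $k\ge1$ with
$\tau_k<+\infty$. The following comparison is classical; see \cite{PX,Bou,JSW}.

\begin{lemma}\label{lem:greedy}
For every sequence $t_0<\dots<t_n$ in $\bbI$,
\[
\#\{j:\ |f(t_j)-f(t_{j-1})|\ge2\lambda\}\le M_\lambda(f)\le N_\lambda(f).
\]
In particular, $N_{2\lambda}(f)\le M_\lambda(f)$.
\end{lemma}

\begin{proof}
If $(t_{j-1},t_j]$ contains none of $\tau_1,\tau_2,\dots$, then $t_{j-1}$ and $t_j$
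lie in the same interval $[\tau_k,\tau_{k+1})$. Both values of $f$ are then at
distance less than $\lambda$ from $f(\tau_k)$, so $j$ is not counted. This proves the
first inequality. The second holds because the finite $\tau_k$ form an admissible
sequence in \eqref{eq:N}.
\end{proof}

\subsection{Averaging}
The next estimate takes the place of interpolation theory. It discards the part of
each increment below a threshold, as in the truncated variation of {\L}ochowski
\cite{Loch} and in the usual proof that weak $L^p$ is normable.

\begin{lemma}\label{lem:layer}
Let $0<\alpha\le1$ and $\sigma>0$, and put
$H_\sigma(f):=\int_\sigma^\infty N_{u/2}(f)^\alpha\dif u$. For $n\ge1$ and
$t_0<\dots<t_n$,
\begin{equation}\label{eq:layer}
\sum_{j=1}^n|f(t_j)-f(t_{j-1})|\le n\sigma+n^{1-\alpha}H_\sigma(f).
\end{equation}
\end{lemma}

\begin{proof}
The sum equals $\int_0^\infty\#\{j:|f(t_j)-f(t_{j-1})|\ge u\}\dif u$. Bound the
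integrand by $n$ for $u\le\sigma$. For $u>\sigma$, Lemma~\ref{lem:greedy} bounds it
by $\min(n,N_{u/2}(f))\le n^{1-\alpha}N_{u/2}(f)^\alpha$.
\end{proof}

Let $X$ and $Y$ be $\sigma$-finite. An \emph{averaging operator} from $Y$ to $X$ is a
positive linear map $P:L^1(Y)+L^\infty(Y)\to L^1(X)+L^\infty(X)$ that is a
contraction $L^r(Y)\to L^r(X)$ for all $1\le r\le\infty$. By Jensen's inequality,
conditional expectations are averaging operators. So are integral operators with a
nonnegative kernel whose integrals in each variable are at most $1$.

\begin{proposition}\label{prop:average}
Let $p,\rho\in(1,\infty)$ and let $P$ be an averaging operator from $Y$ to $X$.
Suppose that $F:Y\times\bbI\to B$ and $G:X\times\bbI\to B$ satisfy
$|G_t-G_s|\le P(|F_t-F_s|)$ almost everywhere for all $s<t$. Then
\[
J^p_\rho(G)\le2\max(p',\rho')\,J^p_\rho(F).
\]
\end{proposition}

\begin{proof}
Assume that $A:=J^p_\rho(F)<\infty$, and put
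\[
\kappa:=\min(p,\rho)>1,\qquad \alpha:=\kappa/\rho\le1,\qquad r:=p/\kappa\ge1.
\]
Then $\|N^\alpha\|_{L^r}=\|N^{1/\rho}\|_{L^p}^\kappa$ for any function $N\ge0$, and
Minkowski's inequality gives
\begin{equation}\label{eq:H}
\|H_\sigma(F)\|_{L^r(Y)}\le\int_\sigma^\infty(2A/u)^\kappa\dif u
=\frac{(2A)^\kappa\sigma^{1-\kappa}}{\kappa-1}.
\end{equation}
Let $0<\sigma<\lambda$. Write \eqref{eq:layer} for $F$ and apply $P$ to both sides.
There are only finitely many sequences $t_0<\dots<t_n$, so for almost every $x$ all
of them satisfy
\[
\sum_{j=1}^n|G_{t_j}(x)-G_{t_{j-1}}(x)|\le n\sigma+n^{1-\alpha}P(H_\sigma(F))(x).
\]
If $n=N_\lambda(G)(x)\ge1$, some sequence makes the left side at least $n\lambda$.
Hence
\begin{equation}\label{eq:pointwise}
(\lambda-\sigma)N_\lambda(G)^\alpha\le P(H_\sigma(F)).
\end{equation}
Take $\sigma=\lambda/\kappa'$, so that $\lambda-\sigma=\lambda/\kappa$. Taking $L^r$
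norms and using \eqref{eq:H}, we get
$\|N_\lambda(G)^{1/\rho}\|_{L^p}^\kappa\le(2\kappa'A/\lambda)^\kappa$. Finally,
$\kappa'=\max(p',\rho')$.
\end{proof}

The same argument recovers \cite[Corollary 2.11]{MSZ}, which is not needed below.

\begin{corollary}\label{cor:norm}
For $p,\rho\in(1,\infty)$ and $q\in(1,\infty]$, the functional $J^{p,q}_\rho$ is
equivalent to a seminorm, with constants depending only on $p,q,\rho$.
\end{corollary}

\begin{proof}
Fix $1<\kappa<\min(p,q,\rho)$ and put $\alpha=\kappa/\rho$. The Lorentz space
$L:=L^{p/\kappa,q/\kappa}$ has an equivalent norm \cite[Section 1.4]{Gra}. Let
$G=\sum_ic_iF^i$ be a convex combination of functions with $J^{p,q}_\rho(F^i)\le1$.
As in \eqref{eq:H}, $\|H_\sigma(F^i)\|_L\lesssim\sigma^{1-\kappa}$. As in
\eqref{eq:pointwise},
\[
\tfrac\lambda2N_\lambda(G)^\alpha\le\sum_ic_iH_{\lambda/2}(F^i).
\]
Thus $\|N_\lambda(G)^\alpha\|_L\lesssim\lambda^{-\kappa}$, that is,
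$J^{p,q}_\rho(G)\lesssim1$. The Minkowski functional of the convex hull of
$\{J^{p,q}_\rho\le1\}$ is therefore an equivalent seminorm.
\end{proof}

\section{The endpoint inequality for martingales}

All $\sigma$-algebras in a filtration are assumed to be $\sigma$-finite. The space
$B$ has \emph{martingale cotype $\rho$} if there is $K>0$ such that
$\sum_k\E|u_k-u_{k-1}|^\rho\le K\sup_k\E|u_k|^\rho$ for all $B$-valued martingales on
probability spaces. We need this only for bounded martingales: on a finite measure
space $(X,\nu)$,
\begin{equation}\label{eq:cotype}
\sup_k|u_k|\le1\quad\Longrightarrow\quad
\sum_k\int_X|u_k-u_{k-1}|^\rho\dif\nu\le K\nu(X).
\end{equation}
This is also immediate from the formulation of cotype in \cite[(3.1)]{MSZ}.
Multiplying by a unit vector of $B$, we may apply it to real martingales as well.

Let $1\le p<\infty$, let $\frakf$ be a martingale in $L^p(X;B)$ with filtration
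$(\calG_t)_{t\in\bbI}$, and let $f:=\frakf_{\max\bbI}$. Set $\frakf_{+\infty}:=f$ and
$\calG_{+\infty}:=\calG_{\max\bbI}$. Apply \eqref{eq:greedy} with $\lambda=1$ to each
path of $\frakf$. The resulting $\tau_k$ are stopping times. Put
\[
\calF_k:=\calG_{\tau_k},\qquad g_k:=\frakf_{\tau_k},\qquad
A_k:=\{\tau_k<+\infty\}\in\calF_k,\qquad a_k:=\frakm(A_k).
\]
Optional sampling gives $g_k=\E(f\mid\calF_k)$. For $k\ge1$ we have
$A_k=\{M_1(\frakf)\ge k\}$, and $|g_k-g_{k-1}|\ge1$ on $A_k$. Consequently
\begin{equation}\label{eq:a1}
a_k\le a_1\le\|g_1-g_0\|_{L^p}^p\le2^p\|f\|_{L^p}^p.
\end{equation}

The following lemma is a good-$\lambda$ inequality in the spirit of Burkholder and
Gundy \cite{BG}. Its proof uses the classical fact (Bayes' rule, or Doob's
$h$-transform) that a quotient by a positive martingale is a martingale for a new
measure.

\begin{lemma}\label{lem:doubling}
For $\mu>0$ let $\beta(\mu):=\int_X(|f|/\mu-1)_+\dif\frakm$. For every $n\ge1$,
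\[
a_{2n}\le2\beta(\mu)+\frac{2K(6\mu)^\rho}{n}\big(a_n+\beta(\mu)\big).
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta(\mu)$, which is finite since $f\in L^p$. Define
\[
w:=\max(1,|f|/\mu),\qquad w_k:=\E(w\mid\calF_k),\qquad
u_k:=\frac{g_k}{\mu w_k},\qquad v_k:=\frac1{w_k}.
\]
Then $|u_k|\le1$ and $0<v_k\le1$. Since $w_k-1\ge0$ has integral $\beta$, we also
have $\frakm\{w_k>2\}\le\beta$.

The measure $\nu:=\one_{A_n}w\,\frakm$ dominates $\frakm$ on $A_n$ and has mass at
most $a_n+\beta$. For $k\ge n$ and $E\in\calF_k$,
\[
\int_Eu_k\dif\nu=\frac1\mu\int_{E\cap A_n}f\dif\frakm,\qquad
\int_Ev_k\dif\nu=\frakm(E\cap A_n).
\]
The right sides do not depend on $k$. So $(u_k)_{k\ge n}$ and $(v_k)_{k\ge n}$ are
martingales for $\nu$, and \eqref{eq:cotype} gives
\begin{equation}\label{eq:energy}
\sum_{k=n+1}^{2n}\int_Xe_k\dif\nu\le2K(a_n+\beta),\qquad
e_k:=|u_k-u_{k-1}|^\rho+|v_k-v_{k-1}|^\rho.
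\end{equation}
On the other hand,
\[
\frac{g_k-g_{k-1}}{\mu}=w_k(u_k-u_{k-1})-u_{k-1}w_{k-1}w_k(v_k-v_{k-1}).
\]
At points of $A_k$ where $w_{k-1},w_k\le2$, this yields
$1/\mu\le2e_k^{1/\rho}+4e_k^{1/\rho}$, that is, $1\le(6\mu)^\rho e_k$. The other
points of $A_k$ have measure at most $2\beta$. Hence, for $n<k\le2n$,
\[
a_{2n}\le a_k\le2\beta+(6\mu)^\rho\int_Xe_k\dif\nu.
\]
Average over these $n$ values of $k$ and use \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
By homogeneity and Lemma~\ref{lem:greedy} it is enough to estimate
$M_1(\frakf)^{1/\rho}$. Let $n$ range over $1,2,4,\dots$, and put
$b_n:=n^{p/\rho}a_n$. Only finitely many $b_n$ are nonzero. Choose $c>0$ with
$2K(6c)^\rho=2^{-1-p/\rho}$. Lemma~\ref{lem:doubling} with $\mu_n:=cn^{1/\rho}$ gives
$a_{2n}\le2^{-1-p/\rho}a_n+3\beta(\mu_n)$, and therefore
\begin{equation}\label{eq:recursion}
b_{2n}\le\tfrac12b_n+C\mu_n^{p-1}\int_{\{|f|>\mu_n\}}|f|\dif\frakm,
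\qquad C:=3\cdot2^{p/\rho}c^{-p}.
\end{equation}
If $p>1$, sum over $n$ and absorb the first term on the right. Since $\mu_n$ grows
geometrically, we obtain, using \eqref{eq:a1},
\[
\int_XM_1(\frakf)^{p/\rho}\dif\frakm\le2^{p/\rho}\sum_nb_n
\lesssim a_1+\int_X|f|\sum_{n:\,\mu_n<|f|}\mu_n^{p-1}\dif\frakm
\lesssim\|f\|_{L^p}^p.
\]
If $p=1$, take the supremum in \eqref{eq:recursion} instead. This gives
$\|M_1(\frakf)^{1/\rho}\|_{L^{1,\infty}}\le2^{1/\rho}\sup_nb_n\lesssim\|f\|_{L^1}$.
\end{proof}

\begin{remark}\label{rem:classical}
Suppose it is already known that
$\|(\sum_k|g_k-g_{k-1}|^\rho)^{1/\rho}\|_{L^p}\le A\sup_k\|g_k\|_{L^p}$ for all
$B$-valued martingales. Then one can skip Lemma~\ref{lem:doubling}: the pointwise
bound $N_2(\frakf)\le M_1(\frakf)\le\sum_k|g_k-g_{k-1}|^\rho$ gives
$J^p_\rho(\frakf)\le2A\|f\|_{L^p}$. This is the classical argument of \cite{PX,Bou},
and it yields the quantitative jump estimate in \cite[Theorem 3.3]{MSZ}.
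\end{remark}

\subsection{Doubly stochastic operators}
We use the dilation theorem of Rota \cite{Rota}, extended to $\sigma$-finite spaces
by Starr \cite{Starr}, in the form recalled in \cite[Section 3.1]{MSZ}. It provides a
$\sigma$-finite measure space $\Omega$, a measure preserving map $\iota:\Omega\to X$,
and a decreasing filtration $(\calG_n)_{n\in\N}$ on $\Omega$ such that
\begin{equation}\label{eq:rota}
(Q^*)^nQ^nf=S\big(\E(f\circ\iota\mid\calG_n)\big),\qquad f\in L^p(X).
\end{equation}
Here $S$ is the conditional expectation given $\iota$, viewed as an averaging
operator from $\Omega$ to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
The identity \eqref{eq:rota} extends to $f\in L^p(X;B)$, and $|Sh|\le S|h|$ for
$h\in L^p(\Omega;B)$. Both facts are clear for simple functions and follow in general
by density. Fix $N$ and let $F_n:=\E(f\circ\iota\mid\calG_n)$ for $0\le n\le N$. Read
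backwards, $F$ is a martingale, and reversing the order does not change $N_\lambda$.
Proposition~\ref{prop:average} with $P=S$ and Theorem~\ref{thm:martingale} give
\[
J^p_\rho\big((SF_n)_{n\le N}\big)\le2\max(p',\rho')J^p_\rho(F)
\lesssim_{p,\rho,B}\|f\|_{L^p(X;B)}.
\]
Now let $N\to\infty$.
\end{proof}

\section{Sampling}

We factor the discrete operator through the continuous one, following
\cite[Section 2]{MSW}. A single bump function serves for both extension and
restriction. Our Fourier transform is
$\widehat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}\dif x$.

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We may take $\bbI$ finite. Let $K_t$ be the inverse Fourier transform of $m_t$, and
let $f:\Z^d\to\Cx$ be finitely supported.

The periodized multiplier has Fourier coefficients $q^dK_t(x)\one_{q\Z^d}(x)$. Hence
\[
(T^q_{\dis}f)_t(qx+r)=\sum_{y\in\Z^d}q^dK_t(q(x-y))\,f(qy+r),
\qquad r\in\{0,\dots,q-1\}^d.
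\]
On each residue class this is the discrete operator, with period $1$, associated with
$m(\cdot/q)$. By dilation, the continuous operator with multiplier $m(\cdot/q)$ has
the same norm as $T$. For each fixed $\lambda$, both
$\sum_xN_\lambda(T^q_{\dis}f)(x)^{p/\rho}$ and $\sum_x|f(x)|^p$ are additive over
residue classes. It therefore suffices to treat $q=1$.

Fix a Schwartz function $\phi$ on $\R$ with $\widehat\phi=1$ on $[-1/2,1/2]$, and put
\[
\Phi(x):=\prod_{i=1}^d\phi(x_i),\qquad
D:=\Big(\sup_{x\in\R}\sum_{k\in\Z}|\phi(x-k)|\Big)^d.
\]
Then $\sum_{k\in\Z^d}|\Phi(x-k)|\le D$ for all $x$, and so also $\int|\Phi|\le D$. It
follows that the Schwartz function $h(x):=\sum_kf(k)\Phi(x-k)$ satisfies
$\|h\|_{L^p}\le D\|f\|_{\ell^p}$, and that
\[
Pg(k):=D^{-1}\int_{\R^d}|\Phi(k-y)|\,g(y)\dif y
\]
is an averaging operator from $\R^d$ to $\Z^d$.

Since $\widehat\Phi\,m_t=m_t$, we have $(Th)_t(x)=\sum_kf(k)K_t(x-k)$ and
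$(Th)_t=\Phi*(Th)_t$. Thus
\[
(T^1_{\dis}f)_t(k)=(Th)_t(k)=\int_{\R^d}\Phi(k-y)(Th)_t(y)\dif y,\qquad k\in\Z^d.
\]
Proposition~\ref{prop:average} therefore applies with $F=Th$ and
$G=D^{-1}T^1_{\dis}f$, and gives
\[
J^p_\rho(T^1_{\dis}f)\le2D\max(p',\rho')\,J^p_\rho(Th)
\le2D^2\max(p',\rho')\,\|T\|_{L^p\to J^p_\rho}\|f\|_{\ell^p}.
\]

This is the required bound for finitely supported $f$. It shows that the difference
of any two components of $T^q_{\dis}$ is bounded from $\ell^p$ to $\ell^{p,\infty}$,
so these differences extend continuously to $\ell^p$. The bound persists by Fatou's
lemma, because $N_\lambda(G)\le\liminf_iN_{\lambda'}(G^i)$ whenever
$\lambda'<\lambda$ and the increments of $G^i$ converge pointwise to those of $G$.
\end{proof}

\end{document}
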